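\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\bdl}{\boldsymbol\delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ind}{\mathrel{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}}
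\newcommand{\dind}{\ind^{\bdl}}
\newcommand{\subqed}[1]{\renewcommand{\qedsymbol}{$\square_{\text{\ref{#1}}}$}}
\begin{document}

\title{A short proof of the asymmetric Elekes-Szabó theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bays and Zou showed that if a family of algebraic correspondences fails to
  expand a finite set in coarse general position, then a commutative algebraic
  group is involved, even when the size of the family is only a small power of
  the size of the set. We give a short proof of their theorem in its full
  generality. Apart from basic facts on algebraic groups and pseudofinite
  dimension, it uses only a Szemerédi-Trotter bound and the group configuration
  theorem. It needs no Balog-Szemerédi-Gowers theorem, no structure theory of
  approximate groups, no limit structures, and no analysis of isogenies.
\end{abstract}

\maketitle
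\tableofcontents

\section{Introduction}
\label{s:intro}
An algebraic surface in $\C^3$ can contain about $N^2$ points of a grid with
sides of size $N$: take the plane $x+y=z$ and three copies of $\{1,\ldots,N\}$.
Extending work of Elekes and Rónyai \cite{ER} on polynomials, Elekes and Szabó
proved that group laws account for all non-degenerate examples.

\begin{fact}[Elekes-Szabó \cite{ES}]
  Let $S\subseteq\C^3$ be an irreducible surface which projects dominantly to
  each co-ordinate plane. Then either there is $\eta>0$ such that
  $|S\cap(A\times D\times B)|=O(N^{2-\eta})$ for all $A,D,B\subseteq\C$ of size
  $N$, or finite-to-finite algebraic changes of the three co-ordinates turn $S$
  into the graph of addition in a 1-dimensional algebraic group.
\end{fact}

In the exceptional case, a typical element of $D$ gives a correspondence which
carries much of $A$ into $B$. Bays and Zou \cite{BZ} showed that a commutative
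group still appears when $|D|$ is a small power of $|A|=|B|$. They also allow
the three co-ordinates to range over varieties of any dimension, provided that
$A$ and $B$ are in coarse general position. Their finitary statement
\cite[Theorem~8.4]{BZ} is deduced, by taking ultraproducts, from the following
main theorem. The terminology is explained in \S\ref{s:prelim}.

\begin{theorem}[{Bays-Zou \cite[Theorems~1.6 and~7.20]{BZ}}]\label{t:main}
  Let $a,d,b$ be broad tuples in an expansion of $\C^\U$ as in
  \S\ref{ss:setup}. Assume that:
  \begin{enumerate}[(i)]
    \item $\tp(a)$ is in coarse general position, and $\tp(d)$ is in weak
      general position;
    \item $a\sim_d b$ and $d\sim\cb(ab/d)$;
    \item $a\dind d$ and $b\dind d$.
  \end{enumerate}
  Then
  \[ a\sim g_a,\qquad d\sim g_d,\qquad b\sim g_d+g_a \]
  for some connected commutative algebraic group $G$ over $\acl(\emptyset)$ and
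  some generic $(g_a,g_d)\in G^2$.
\end{theorem}

The proof in \cite{BZ}, which is the only one we know of, has three stages.
When $\tp(d)$ is in coarse general position, incidence bounds and the group
configuration theorem produce a group action. The group is then shown to be
abelian. This stage uses a Balog-Szemerédi-Gowers theorem for types, a class of
``adequate'' structures in which limits of types can be formed, and a nilpotence
theorem \cite[Theorem~A.4]{BDZcubic} resting on the work of Breuillard, Green
and Tao \cite{BGT} on approximate groups. Finally, a general $d$ gives a family
of groups, which are identified with one another by means of isogenies and the
structure of their automorphism groups.

We keep the two tools of the first stage, and replace the other two stages.

For commutativity, we apply the incidence bound a second time, inside the group.
The points are the group elements which coarsely preserve $\tp(a)$, and the
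lines are cosets of self-centralising abelian subgroups. In a counterexample of
least dimension, we find two independent points which lie on a rich line, while
any two points which are distinct modulo the centre lie on few such lines. This
is a configuration of Sylvester-Gallai type, like the one formed by the cosets
of maximal tori in $\operatorname{PGL}_2(\mathbb F_p)$, and the incidence bound
excludes it over $\C$.

For general $d$, we compare dimensions instead of groups. It suffices to prove
that the hypotheses always force $\dim(d)=\dim(a)$. If the general position of
$d$ holds with a uniform gap, this follows by composing with a family of nearly
maximal size. In general, a gap can be arranged on a subvariety at an
arbitrarily small cost in coarse dimension. The subvarieties obtained in this
way overlap so much that they must all be equal.

Several ingredients come from earlier work. The framework is Hrushovski's
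\cite{Hr}, as developed in \cite{BB}. The preparatory lemmas in
\S\S\ref{s:prelim}, \ref{s:tri} and~\ref{s:recog} are variants of lemmas in
\cite{Hr,BDZcubic,BZ}, and we prove them afresh. The plan of composing
correspondences until their dimension stops growing is that of \cite{BZ}, and
goes back to the work of Buechler and Hrushovski on pseudolinearity (see
\cite[\S5.3]{GST}). Our set of points is a coarse version of the symmetry sets
of \cite[\S2.6]{TV} and \cite{Mur}, which Elekes \cite{El} had studied for
affine maps. Finding large centralisers from small conjugacy classes is a method
of Helfgott \cite{Hel}, and our calculation is close to the one in
\cite[Proposition~2.21]{BDZgroups}. To our knowledge, the incidence argument
with cosets in \S\ref{s:action} and the reduction in \S\ref{s:main} are new. We
do not revisit the explicit exponents of \cite[Appendix~A]{BZ}, which are
separate from Theorem~\ref{t:main}.

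\subsection{Structure of the paper}
\S\ref{s:prelim} sets up coarse dimension, general position and the incidence
bound, and \S\ref{s:tri} applies them to correspondences. \S\ref{s:action}
proves Theorem~\ref{t:action}, which treats correspondences given by a group
action. \S\ref{s:recog} combines this with the group configuration theorem, and
\S\ref{s:main} deduces Theorem~\ref{t:main}.

\section{Preliminaries}
\label{s:prelim}
\subsection{Setup and notation}
\label{ss:setup}
Let $K=\C^\U$, where $\U$ is a non-principal ultrafilter on $\N$. We view $K$ as
a structure in a countable expansion of the ring language in which every
definable set is internal, so $K$ is $\aleph_1$-saturated. We assume that the
constants form an algebraically closed subfield $E$. Tuples are finite,
parameter sets are countable, and juxtaposition denotes concatenation or union.
Equality of types over $C$ is written $\equiv_C$. An empty parameter set is
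dropped from the notation.

Fix $\xi\in\N^\U\setminus\N$. The \defn{coarse dimension} of a definable set $X$
is $\bdl(X)=\st\log_\xi|X|$. For a $\bigwedge$-definable set, that is, the
intersection of a decreasing sequence of definable sets $X_i$, it is
$\inf_i\bdl(X_i)$. We write $\bdl(x/C)$ for the coarse dimension of the set of
realisations of $\tp(x/C)$, and call this type \defn{broad} if
$0<\bdl(x/C)<\infty$. We assume that $\bdl$ is \defn{continuous}: for each
formula $\phi$, the value $\bdl(\phi(K,y))$ is a continuous function of
$\tp(y)$. These assumptions hold in the adequate structures in which \cite{BZ}
works, and we use no further feature of adequacy.

All algebraic notions are field-theoretic and relative to $E$. Thus $\acl(C)$ is
the algebraic closure of $E(C)$, and $\loc(x/C)$ is the locus of $x$ over
$\acl(C)$, an irreducible variety whose dimension we denote by $\dim(x/C)$. We
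write $x\sim_Cy$ for $\acl(Cx)=\acl(Cy)$, and $x\ind^0_CB$ for
$\dim(x/CB)=\dim(x/C)$. Abstract varieties are handled through affine charts.

A \defn{code} for a variety is a tuple generating its field of definition over
$E$, and $\cb(x/C)$ denotes a code for $\loc(x/C)$. An irreducible affine
variety with code $c$ is the fibre $V_c$ of a Zariski closed set $V$ defined
over $E$. The fibres $V_{c'}$ with $c'\equiv c$ are then pairwise distinct
irreducible varieties of the same dimension.

\begin{fact}[{\cite[\S2.1]{BB}}]\label{f:delta}\mbox{}
  \begin{enumerate}[(i)]
    \item $\bdl(x/C)$ depends only on $\tp(xC)$, is equal to $\bdl(x/\acl(C))$,
      and is zero if $x\in\acl(C)$.
    \item $\bdl(xy/C)=\bdl(x/Cy)+\bdl(y/C)$.
    \item If $X\neq\emptyset$ is $\bigwedge$-definable over $C$, then
      $\bdl(x/C)=\bdl(X)$ for some $x\in X$.
  \end{enumerate}
\end{fact}

We write $x\dind_CB$ for $\bdl(x/CB)=\bdl(x/C)$. By (ii), this relation is
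symmetric and transitive on tuples of finite coarse dimension, and adding a
parameter $c$ with $\bdl(c/C)=0$ changes no coarse dimension over $C$. By (iii),
for any $x,C,B$ there is $x'\equiv_Cx$ with $x'\dind_CB$. We use these rules
freely.

To \defn{work over} $C$ is to add constants for $\acl(C)$. This preserves our
assumptions, so every definition and result below also applies over any $C$.

\subsection{General position}
\begin{definition}
  Let $\bdl(x)<\infty$ and $\lambda\geq0$. We say that $x$, or its type, is
  \defn{$\lambda$-wgp} if for all $B$,
  \[ \dim(x/B)<\dim(x)\quad\Longrightarrow\quad\bdl(x/B)<\bdl(x)-\lambda. \]
  \defn{Weak general position} (\defn{wgp}) means $0$-wgp. A broad $x$ is in
  \defn{coarse general position} (\defn{cgp}) if $\dim(x/B)<\dim(x)$ always
  implies $\bdl(x/B)=0$.
\end{definition}

It makes no difference to consider only finite $B$. Clearly cgp implies wgp, and
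a wgp tuple of positive dimension is broad. If $x$ is wgp and $x\dind B$, then
$x\ind^0B$. If $x$ is cgp and $x\dind B$, then $x$ is also cgp over $B$.

The next lemma adapts \cite[Lemmas~5.8 and~A.2]{BZ}; see also
\cite[Lemma~2.13]{Hr}.

\begin{lemma}\label{l:gp}
  Let $\bdl(x)<\infty$ and $\lambda\geq0$.
  \begin{enumerate}[(i)]
    \item If $x$ and $x'$ are $\lambda$-wgp and $x\dind x'$, then every tuple
      $z\in\acl(xx')$ is $\lambda$-wgp.
    \item If $x$ is wgp over $B$ and $c=\cb(x/B)$, then $\bdl(c)<\infty$. If
      also $x\dind B$, then $\bdl(c)=0$.
    \item There is $c$ with $\bdl(c)<\infty$ such that $x$ is $\lambda$-wgp over
      $c$ and $\bdl(x/c)\geq\bdl(x)-\lambda\dim(x)$. If $\lambda=0$, we can take
      $\bdl(c)=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Put $y=xx'$. If $\dim(y/B)<\dim(y)$, then $\dim(x/B)<\dim(x)$ or
  $\dim(x'/xB)<\dim(x')$, so $\bdl(y/B)=\bdl(x/B)+\bdl(x'/xB)<\bdl(y)-\lambda$.
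  Thus $y$ is $\lambda$-wgp. Now suppose $\dim(z/B)<\dim(z)$. Replacing $y$ by
  another realisation of $\tp(y/z)$, we may assume $y\dind_zB$. Then
  $\dim(y/B)<\dim(y)$, and $\bdl(z)-\bdl(z/B)=\bdl(y)-\bdl(y/B)>\lambda$.

  (ii) Take realisations $x_1,x_2,\ldots$ of $\tp(x/\acl(B))$ with
  $x_i\dind_Bx_1\ldots x_{i-1}$. By wgp they are independent generic points of
  $\loc(x/B)$, so they are Zariski dense in it. Hence $c\in\acl(\bar x)$ for
  some $\bar x=x_1\ldots x_k$, and
  \[ \bdl(c)=\bdl(\bar x)-\bdl(\bar x/c)\leq\bdl(\bar x)-\bdl(\bar x/B)
     \leq k\bigl(\bdl(x)-\bdl(x/B)\bigr). \]

  (iii) Among the sets $B$ satisfying
  \[ \bdl(x/B)-\lambda\dim(x/B)\geq\bdl(x)-\lambda\dim(x), \]
  consider those which minimise $\dim(x/B)$. Over any such minimiser $x$ is
  $\lambda$-wgp, since a further drop in dimension must violate the inequality.
  If $B$ is a minimiser then so is $c=\cb(x/B)$, and (ii) gives the bounds on
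  $\bdl(c)$.
\end{proof}

\subsection{Incidences}
We use the Szemerédi-Trotter bound of Elekes and Szabó \cite{ES} in the
following pseudofinite form.

\begin{fact}[{\cite[Lemma~2.15]{BB}}]\label{f:ST}
  Let $X_1,X_2$ be $\bigwedge$-definable sets of finite coarse dimensions
  $\sigma,\tau$, and let $I=V\cap(X_1\times X_2)$ with $V$ Zariski closed.
  Suppose that the fibres $I_t\subseteq X_1$ satisfy
  $\bdl(I_{t_1}\cap I_{t_2})\leq0$ for all distinct $t_1,t_2\in X_2$. Then for
  some $\eps_0>0$,
  \[ \bdl(I)\leq\max\Bigl(\tfrac\sigma2+\tau
     -\eps_0\max\bigl(0,\tau-\tfrac\sigma2\bigr),\ \sigma,\ \tau\Bigr). \]
\end{fact}

\begin{lemma}\label{l:ST}
  Let $V$ be Zariski closed over $E$, and let $(s,t)\in V$ with
  $\bdl(st)<\infty$. Suppose that
  \[ \bdl(t/s)>0\qquad\text{and}\qquad\bdl(s/t)\geq\tfrac12\bdl(s)>0. \]
  Then there are distinct $t_1,t_2\equiv t$ with $(s,t_1),(s,t_2)\in V$ and
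  $\bdl(s/t_1t_2)>0$.
\end{lemma}
\begin{proof}
  Let $X_1$ and $X_2$ be the sets of realisations of $\tp(s)$ and $\tp(t)$. In
  the notation of Fact~\ref{f:ST}, we have $\bdl(I)\geq\bdl(st)$, so
  $\bdl(I)>\max(\sigma,\tau)$ and $\bdl(I)\geq\frac\sigma2+\tau$. The first term
  in the bound of that fact is less than $\frac\sigma2+\tau$ if
  $\tau>\frac\sigma2$, and is at most $\sigma$ otherwise. So the bound fails.
  Hence there are distinct $t_1,t_2\in X_2$ and $s'\in I_{t_1}\cap I_{t_2}$ with
  $\bdl(s'/t_1t_2)>0$. Since $s'\equiv s$, saturation lets us take $s'=s$.
\end{proof}

\section{Correspondence triangles}
\label{s:tri}
We use a variant of the correspondence triangles of \cite{BZ} in which the
middle entry need not be in general position. The two lemmas of this section
correspond to \cite[Lemmas~7.7, 7.9 and~7.10]{BZ}.

\begin{definition}
  A \defn{triangle} is a triple $(a,d,b)$ such that:
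  \begin{itemize}
    \item $a$ and $b$ are broad and cgp;
    \item $a\sim_db$ and $d\sim\cb(ab/d)$;
    \item $a\dind d$ and $b\dind d$.
  \end{itemize}
  It is \defn{abelian} if it satisfies the conclusion of Theorem~\ref{t:main}.
\end{definition}

In a triangle we have $a\ind^0d$ and $b\ind^0d$, and
\[ \bdl(a)=\bdl(ab/d)=\bdl(b),\qquad\dim(a)=\dim(ab/d)=\dim(b). \]
Also $\bdl(d)<\infty$ by Lemma~\ref{l:gp}(ii), since $ab$ is cgp over $d$.

\begin{remark}\label{r:base}
  Given a triangle $(a,d,b)$ and any set $C$, choose $a'b'\equiv_dab$ with
  $a'b'\dind_dC$. Then $a'\dind dC$ and $b'\dind dC$, so $(a',d,b')$ is a
  triangle over $C$, and $\dim(a'/C)=\dim(a)$.
\end{remark}

\begin{lemma}\label{l:tri}
  Let $(a,d,b)$ be a triangle.
  \begin{enumerate}[(i)]
    \item $\bdl(d)=\bdl(a/b)$. In particular $\bdl(d)\leq\bdl(a)$, and if
      $\bdl(d)>0$ then $a\ind^0b$.
    \item For any $C$, if $\bdl(d/C)>0$ then $\dim(d/C)\geq\dim(a)$.
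  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) We may assume $d=\cb(ab/d)$. Write $\loc(ab/d)=V_d$ with $V$ closed over
  $E$. Suppose $\bdl(d/ab)>0$. Since $\bdl(ab/d)=\bdl(a)\geq\frac12\bdl(ab)>0$,
  Lemma~\ref{l:ST} gives distinct $d_1,d_2\equiv d$ with
  $(a,b)\in V_{d_1}\cap V_{d_2}$ and $\bdl(ab/d_1d_2)>0$. But this intersection
  has dimension less than $\dim(a)=\dim(b)$, so cgp gives
  $\bdl(a/d_1d_2)=\bdl(b/d_1d_2)=0$, a contradiction. Hence $\bdl(d/ab)=0$, and
  \[ \bdl(a/b)=\bdl(ad/b)=\bdl(d/b)=\bdl(d). \]
  If this is positive, then $a\ind^0b$ because $a$ is cgp.

  (ii) By Remark~\ref{r:base} we may assume $C=\emptyset$. Then (i) and
  $a\in\acl(bd)$ give $\dim(a)=\dim(a/b)\leq\dim(d)$.
\end{proof}

\begin{lemma}\label{l:comp}
  Let $(a,d,b)$ and $(a',d',b)$ be triangles with $a'd'\dind_bad$, and define
  their \defn{composite} to be $e=\cb(aa'/dd')$. Then:
  \begin{enumerate}[(i)]
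    \item $d\dind d'$, and each of $a,b,a'$ is independent from $dd'$, for both
      $\dind$ and $\ind^0$;
    \item $(a,e,a')$ is a triangle;
    \item each of $d,d',e$ is algebraic over the other two.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By transitivity $d'\dind bd$, so $d\dind d'$ and $b\dind dd'$. The tuples
  $a,b,a'$ are cgp, have the same coarse dimension, and are interalgebraic over
  $dd'$. This gives (i). Part (ii) follows, since $e\in\acl(dd')$ and
  $\loc(aa'/e)=\loc(aa'/dd')$.

  From $a\sim_ea'\sim_{d'}b$ and (i), we see that $ab$ has dimension $\dim(a)$
  over each of $d'e$, $dd'$ and $d$. Hence
  $\loc(ab/d'e)=\loc(ab/dd')=\loc(ab/d)$, and so $d\in\acl(d'e)$. Symmetrically
  $d'\in\acl(de)$.
\end{proof}

\begin{definition}
  A \defn{double} of a triangle $(a,d,b)$ is its composite with a triangle
  $(a',d',b)$, where $a'd'\equiv_bad$ and $a'd'\dind_bad$.
\end{definition}

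\begin{remark}\label{r:double}
  If $d$ is $\lambda$-wgp, then so is any double $e$, by Lemma~\ref{l:gp}(i).
  Moreover $d\ind^0d'$ in this case, so
  $\dim(e)\geq\dim(e/d')=\dim(d/d')=\dim(d)$.
\end{remark}

\section{Non-expansion in group actions}
\label{s:action}
Throughout this section, $G$ is an algebraic group with a faithful algebraic
action $*$ on an irreducible variety $X$ of dimension $n$, all defined over $E$.
Juxtaposition of group elements now means multiplication, and we write tuples
with commas.

If $x\in X$ is generic over $g\in G$, then $\loc(x,g*x/g)$ is the graph of $g$.
So by faithfulness, the condition $g\sim\cb(x,g*x/g)$ in the definition of a
triangle holds automatically.

\subsection{Lines}
\begin{definition}
  A \defn{line} in $G$ is a left coset of a closed connected abelian subgroup
  which has a dense orbit on $X$. In expressions such as $\bdl(\ell/C)$, a line
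  $\ell$ stands for a code for it.
\end{definition}

\begin{lemma}\label{l:alg}\mbox{}
  \begin{enumerate}[(i)]
    \item A closed abelian subgroup $H\leq G$ with a dense orbit acts freely on
      that orbit, and is its own centraliser in $G$. In particular, lines have
      dimension $n$.
    \item If $G$ is connected and non-trivial, then it has no dense conjugacy
      class.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $H*y$ be dense. An element which centralises $H$ and fixes $y$ fixes
  $H*y$ pointwise, so is trivial. This proves freeness. A dense orbit is open,
  hence unique, so any $c$ centralising $H$ preserves it. Thus $c*y=h*y$ for
  some $h\in H$, and then $h^{-1}c=1$.

  (ii) The regular function $z\mapsto\det(\Ad(z)-1)$ is constant on conjugacy
  classes and vanishes at the identity. If the class of $u$ were dense, this
  function would vanish at $u$. The centraliser $C_G(u)$, whose Lie algebra is
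  $\ker(\Ad(u)-1)$, would then have positive dimension, so the class of $u$
  would have dimension less than $\dim(G)$.
\end{proof}

\subsection{Abelianity}
The following takes the place of \cite[Theorem~5.18 and Corollary~5.22]{BZ}.

\begin{theorem}\label{t:action}
  Let $x\in X$ be generic, let $g\in G$ be broad and wgp, and suppose that
  $(x,g,g*x)$ is a triangle. Then $\loc(g)$ is a line.
\end{theorem}

The proof is by induction, and the inductive hypothesis supplies lines inside
cosets of centralisers. We use these first to find a rich line through two
independent points (Claim~\ref{c:rich}), and then to see that this line is
almost determined by any two of its points modulo the centre
(Claim~\ref{c:two}). Together, these statements contradict Lemma~\ref{l:ST}.

\begin{proof}
  We argue by induction on $\dim(G)$, for all choices of the constants at once.
  Let $Y=\loc(g)$. Replacing $g$ by $g_0^{-1}g$ for some $g_0\in Y(E)$, we may
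  assume $1\in Y$. The subgroup generated by $Y$ is then closed and connected,
  and equals $(Y^{-1}Y)^k$ for some $k$ \cite[I.2.2]{Bor}. We may assume that it
  is $G$.

  By Lemma~\ref{l:tri}, $\dim(Y)\geq n$, and $g*x$ is generic in $X$ over $x$,
  so $G*x$ is dense. If $G$ is abelian, it follows that $G$ is a line and that
  $Y=G$. So we suppose that the centre $Z$ is a proper subgroup of $G$, and
  derive a contradiction.

  Let $P$ be the set of realisations of $\tp(x)$, and put
  \[ \Gamma=\{s\in G:\bdl(P\cap s^{-1}*P)=\bdl(P)\},\qquad\alpha=\bdl(\Gamma). \]
  If $P$ is the decreasing intersection of $\emptyset$-definable sets $P_i$, then
  $\Gamma$ is given by the conditions $\bdl(P_i\cap s^{-1}*P_i)\geq\bdl(P)$. So
  $\Gamma$ is $\bigwedge$-definable over $\emptyset$, by continuity. By
  Fact~\ref{f:delta}(iii), some element of $\Gamma$ has coarse dimension exactly
  $\alpha$.

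  By the same fact, $s\in\Gamma$ if and only if $s$ has a \emph{witness},
  meaning a point $y\in P$ with $s*y\in P$ and $y\dind s$. In that case
  $(y,s,s*y)$ is a triangle. So Lemma~\ref{l:tri} applies to every element of
  $\Gamma$, and in particular $\alpha<\infty$.

  \begin{claim}\label{c:prod}
    Let $s\in\Gamma$, and let $C$ be any parameter set.
    \begin{enumerate}[(a)]
      \item For $y\in P$, there is $s'\equiv s$ with $s'*y\in P$ and
        $s'\dind(y,C)$.
      \item For $v\in\Gamma$, there is $s'\equiv s$ with $s'v\in\Gamma$ and
        $s'\dind(v,C)$.
    \end{enumerate}
  \end{claim}
  \begin{proof}\subqed{c:prod}
    (a) All points of $P$ have the same type, so $y$ is a witness for some
    $s'\equiv s$. Choose such an $s'$ with $s'\dind_yC$.

    (b) Let $y$ be a witness for $v$, and apply (a) to the point $v*y$ and the
    parameters $(v,C)$. Then $y\dind(v,s')$, so $y$ is a witness for $s'v$.
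  \end{proof}

  \begin{claim}\label{c:gen}
    If $v\in\Gamma$ and $\bdl(v/C)=\alpha$, then $v$ is generic in $G$ over $C$.
  \end{claim}
  \begin{proof}\subqed{c:gen}
    Let $(x',g')$ be a $\bdl$-independent copy of $(x,g)$ over $g*x$. By
    Lemma~\ref{l:comp}(i), $x$ is a witness for $g'^{-1}g$, and $g\dind g'$. So
    $g'^{-1}g$ lies in $\Gamma$, is wgp by Lemma~\ref{l:gp}(i), and is generic
    in the closure of $Y^{-1}Y$. Multiplying $k$ independent copies of it by
    means of Claim~\ref{c:prod}(b), we obtain a wgp element $s\in\Gamma$ which
    is generic in $G$.

    By Claim~\ref{c:prod}(b) again, we may assume $s\dind(v,C)$ and
    $sv\in\Gamma$. Then
    \[ \bdl(s/C,sv)=\bdl(s)+\alpha-\bdl(sv/C)\geq\bdl(s). \]
    By wgp, $s$ is generic over $(C,sv)$, and hence so is $v=s^{-1}(sv)$.
  \end{proof}

  \begin{claim}\label{c:IH}
    Let $N$ be a left coset of a proper closed subgroup of $G$, with $N$ defined
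    over $\acl(C)$. If $z\in\Gamma\cap N$ and $\bdl(z/C)>0$, then there is a
    line $\ell$ with $z\in\ell\subseteq N$ and $\bdl(\ell/C)=0$.
  \end{claim}
  \begin{proof}\subqed{c:IH}
    By Lemma~\ref{l:gp}(iii), there is $c$ with $\bdl(c/C)=0$ such that $z$ is
    wgp and broad over $(C,c)$. Work over $(C,c)$, and write $N=z_0L$ with $z_0$
    and the subgroup $L$ defined over the new constants. Remark~\ref{r:base}
    gives a triangle $(y,z,z*y)$ with $y$ generic in $X$. As $G$ is connected,
    $\dim(L)<\dim(G)$, so the inductive hypothesis applies to $y$ and
    $z_0^{-1}z\in L$. Thus $\ell=\loc(z/C,c)$ is a line, and it has the required
    properties.
  \end{proof}

  \begin{claim}\label{c:rich}
    There are $h,h'\in\Gamma$ with $\bdl(h,h')=2\alpha$, and a line $\ell$
    containing both, such that $\bdl(\ell)<\infty$ and $\bdl(h/\ell)>0$.
  \end{claim}
  \begin{proof}\subqed{c:rich}
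    Take $g_1\in\Gamma$ with $\bdl(g_1)=\alpha$, and a witness $y$ for it. By
    Claim~\ref{c:prod}(a), there is $h\equiv g_1$ with $hg_1*y\in P$ and
    $h\dind(y,g_1)$. Let $g_2$ be a $\bdl$-independent copy of $g_1$ over
    $(y,h)$. Then $y,h,g_1,g_2$ are $\bdl$-independent. Put
    \[ u=g_2g_1^{-1},\qquad h'=hu,\qquad v=huh^{-1}. \]
    Each corner of the following square lies in $P$ and is $\bdl$-independent
    from $(h,g_1,g_2)$, so $u,h',v\in\Gamma$.
    \[ \xymatrix@C=4em{
         g_1*y \ar[r]^{u} \ar[d]_{h} \ar[dr]^{h'} & g_2*y \ar[d]^{h} \\
         hg_1*y \ar[r]_{v} & hg_2*y } \]
    Since $\bdl(u/h)\geq\bdl(g_2/h,g_1)=\alpha$, we get
    $\bdl(h,h')=\bdl(h,u)=2\alpha$ and $\bdl(u)=\alpha$.

    By Claim~\ref{c:gen}, $u$ is generic, so $C_G(u)\neq G$. On the other hand,
    $v$ is not generic over $u$, by Lemma~\ref{l:alg}(ii). So
    Claim~\ref{c:gen} also gives $\bdl(v/u)<\alpha$, and hence
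    \[ \bdl(h/u,v)=\bdl(h/u)-\bdl(v/u)>0. \]
    The coset $hC_G(u)=\{z:zuz^{-1}=v\}$ is defined over $(u,v)$. By
    Claim~\ref{c:IH}, it contains a line $\ell=hH$ with $\bdl(\ell/u,v)=0$. Then
    $\bdl(\ell)<\infty$ and $\bdl(h/\ell)>0$. Finally, $u$ centralises $H$, so
    $u\in H$ by Lemma~\ref{l:alg}(i). Therefore $h'\in\ell$.
  \end{proof}

  Fix such $h$, $h'$ and $\ell=hH$. By Lemma~\ref{l:alg}(i) we have $Z\leq H$,
  so $\ell$ is a union of cosets of $Z$. We regard cosets of $Z$ as points of
  the affine algebraic group $G/Z$.

  \begin{claim}\label{c:two}
    If $t_1,t_2\in G/Z$ are distinct cosets contained in $\ell$, then
    $\bdl(\ell/t_1,t_2)=0$.
  \end{claim}
  \begin{proof}\subqed{c:two}
    Put $C=(t_1,t_2)$, and choose $z_i\in t_i$ algebraic over $C$. Then
    $w=z_1^{-1}z_2$ lies in $H\setminus Z$. So $\ell=z_1H$ is contained in
    $z_1C_G(w)$, which is a coset of a proper subgroup and is defined over
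    $\acl(C)$.

    Take $z\equiv_\ell h$ with $z\dind_\ell C$. Then $z\in\Gamma\cap\ell$ and
    $\bdl(z/\ell,C)>0$. By Claim~\ref{c:IH}, $z$ lies on a line $\ell'$ with
    $\bdl(\ell'/C)=0$. Now $\bdl(z/\ell,\ell')\geq\bdl(z/\ell,C)>0$, so
    $\dim(\ell\cap\ell')\geq n$ by Lemma~\ref{l:tri}(ii). Both lines are
    irreducible of dimension $n$, so $\ell=\ell'$.
  \end{proof}

  To conclude, choose $z\in\{h,h'\}$ so as to maximise $\kappa=\bdl(z/\ell)$.
  Then $\bdl(z)=\alpha$ and $\kappa>0$. Also $\kappa<\alpha$ by
  Claim~\ref{c:gen}, since $\ell\neq G$. From
  $2\alpha=\bdl(h,h')\leq\bdl(\ell)+2\kappa$ we obtain
  \[ \bdl(\ell)\geq2(\alpha-\kappa)>0. \]
  Let $t=zZ\in G/Z$. The coset $zZ$ contains no line, since a central subgroup
  of a non-abelian group is not its own centraliser. So $\bdl(z/t)=0$ by
  Claim~\ref{c:IH}. Hence $\bdl(t)=\alpha$ and $\bdl(t/\ell)=\kappa>0$, and
  \[ \bdl(\ell/t)=\bdl(\ell)-(\alpha-\kappa)\geq\tfrac12\bdl(\ell). \]
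  The image of $\ell$ in $G/Z$ is closed, so it is the fibre, above the code of
  $\ell$, of a closed set $V$ defined over $E$. Applied to $(\ell,t)\in V$,
  Lemma~\ref{l:ST} gives distinct cosets $t_1,t_2\subseteq\ell$ with
  $\bdl(\ell/t_1,t_2)>0$. This contradicts Claim~\ref{c:two}.
\end{proof}

\section{Recognising abelian triangles}
\label{s:recog}
We now recall Hrushovski's group configuration theorem for algebraically closed
fields, and use it to show that a triangle is abelian if doubling does not raise
its dimension.

\begin{fact}[{\cite[Theorem~5.4.5]{GST}}]\label{f:conf}
  Let $a,b,a',d,d',e$ be tuples such that:
  \begin{enumerate}[(1)]
    \item each entry of $(d,d',e)$ is algebraic over the other two;
    \item if $(p,f,q)$ is one of $(a,d,b)$, $(a',d',b)$ and $(a,e,a')$, then
      $p\sim_fq$ and $f\sim\cb(pq/f)$;
    \item apart from these four triples, any three of the six tuples are
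      $\ind^0$-independent.
  \end{enumerate}
  Then there are a connected algebraic group $G$ and a faithful transitive
  algebraic action of $G$ on a variety $X$, defined over $E$, and a generic
  $(g,x)\in G\times X$ such that $d\sim g$, $a\sim x$ and $b\sim g*x$.
\end{fact}

The theorem in \cite{GST} concerns stable theories, and the passage to this form
is standard; compare \cite[Fact~6.2]{BZ}. A $\bigwedge$-definable group in an
algebraically closed field is definably isomorphic to an algebraic group
\cite[Theorems~7.4.14 and~7.5.3]{Mar}, and the homogeneous space is its quotient
by a stabiliser. The auxiliary parameters in \cite{GST} are algebraically
independent from the six tuples. Their field type over these tuples is therefore
finitely satisfiable in $E$, so they can be specialised to $E$.

The verification below follows \cite[Proposition~6.4]{BZ}.

\begin{proposition}\label{p:recog}
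  Let $(a,d,b)$ be a triangle with $d$ broad and wgp. If it has a double $e$
  with $\dim(e)\leq\dim(d)$, then it is abelian. In particular,
  $\dim(d)=\dim(a)$.
\end{proposition}
\begin{proof}
  Let $(a',d',b)$ be the triangle used to form $e$. Conditions (1) and (2) of
  Fact~\ref{f:conf} hold by Lemma~\ref{l:comp}. We check (3), so independence
  here means $\ind^0$.

  By Remark~\ref{r:double}, $d,d',e$ are wgp of the same positive dimension, and
  $d\ind^0d'$. So they are broad, and by (1) they are pairwise independent. By
  Lemma~\ref{l:tri}(i), $a,b,a'$ are pairwise independent too. There are three
  kinds of triple to consider.
  \begin{itemize}
    \item One of $a,b,a'$ and two of $d,d',e$ are independent, by
      Lemma~\ref{l:comp}(i).
    \item Let $(p,f,q)$ be as in (2), and let $f'$ be another of $d,d',e$. By
      the previous case $f'\ind^0pf$, so $f'\ind^0pq$. Thus $p,q,f'$ are
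      independent.
    \item By the previous case $a\ind^0bd'$, so $a\ind^0ba'$. Thus $a,b,a'$ are
      independent.
  \end{itemize}

  Let $G,X,g,x$ be given by Fact~\ref{f:conf}. Then $(x,g,g*x)$ is a triangle,
  and $g$ is broad and wgp. By Theorem~\ref{t:action}, $G=\loc(g)$ is a line. So
  $G$ is commutative, and it acts freely on $X$ by Lemma~\ref{l:alg}(i). Fix
  $x_0\in X(E)$, define $g_a\in G$ by $g_a*x_0=x$, and put $g_d=g$. These
  elements show that $(a,d,b)$ is abelian.
\end{proof}

\section{Asymmetric Elekes-Szabó}
\label{s:main}
It remains to show that the dimension hypothesis of Proposition~\ref{p:recog}
always holds.

\begin{proposition}\label{p:dim}
  If $(a,d,b)$ is a triangle and $d$ is broad and wgp, then $\dim(d)=\dim(a)$.
\end{proposition}
\begin{proof}
  Put $n=\dim(a)$. Lemma~\ref{l:tri}(ii) gives $\dim(d)\geq n$.

  \begin{claim}\label{c:gap}
    The proposition holds if $d$ is $\lambda$-wgp for some $\lambda>0$.
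  \end{claim}
  \begin{proof}\subqed{c:gap}
    Call a tuple $f$ a \emph{loop} if there is a triangle $(a_1,f,a_2)$ with
    $a_1\equiv a_2\equiv a$. Any double of $(a,d,b)$ is a loop, and by
    Remark~\ref{r:double} it is $\lambda$-wgp of dimension at least $\dim(d)$.
    Loops have coarse dimension at most $\bdl(a)$, by Lemma~\ref{l:tri}(i). So
    we can choose a loop $f_0$ such that every loop has coarse dimension at most
    $\bdl(f_0)+\lambda$.

    Let $f$ be any $\lambda$-wgp loop, with triangle $(a_1,f,a_2)$. Replacing
    $f_0$ by another realisation of its type, we find a triangle $(a_0,f_0,a_2)$
    with $a_0\equiv a$ and $a_0f_0\dind_{a_2}a_1f$. The composite $e$ of these
    two triangles is a loop, so by Lemma~\ref{l:comp},
    \[ \bdl(f/e)=\bdl(f)+\bdl(f_0)-\bdl(e)\geq\bdl(f)-\lambda. \]
    Since $f$ is $\lambda$-wgp, it follows that
    $\dim(f)=\dim(f/e)=\dim(f_0/e)\leq\dim(f_0)$.

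    We may therefore take a $\lambda$-wgp loop $f$ of greatest dimension. Then
    $\dim(f)\geq\dim(d)$, and in particular $f$ is broad. A double of its
    triangle is again a $\lambda$-wgp loop, so has dimension at most $\dim(f)$.
    Proposition~\ref{p:recog} gives $\dim(f)=n$, and hence $\dim(d)=n$.
  \end{proof}

  Now consider the general case. For $0<\eps\leq\frac13\bdl(d)$, apply
  Lemma~\ref{l:gp}(iii) to $d$ with $\lambda=\eps/\dim(d)$, obtaining a tuple
  $c_\eps$ of finite coarse dimension. By Remark~\ref{r:base},
  Claim~\ref{c:gap} applies over $c_\eps$. Thus
  \[ \bdl(d/c_\eps)\geq\bdl(d)-\eps\qquad\text{and}\qquad\dim(d/c_\eps)=n. \]
  Let $c$ be the tuple obtained for $\eps=\frac13\bdl(d)$, and put $w=\cb(d/c)$.

  For each smaller $\eps$, we may replace $c_\eps$ by another realisation of its
  type over $d$ so that $c_\eps\dind_dc$. Additivity and
  $\bdl(cc_\eps)\leq\bdl(c)+\bdl(c_\eps)$ then give
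  \[ \bdl(d/cc_\eps)\geq\bdl(d/c)+\bdl(d/c_\eps)-\bdl(d)>0. \]
  So $\dim(d/cc_\eps)\geq n$ by Lemma~\ref{l:tri}(ii), which forces
  \[ \loc(d/c)=\loc(d/cc_\eps)=\loc(d/c_\eps). \]
  Hence $w\in\acl(c_\eps)$, and $\bdl(d/w)\geq\bdl(d)-\eps$. Since $w$ does not
  depend on $\eps$, we conclude that $d\dind w$. By wgp,
  $\dim(d)=\dim(d/w)=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  To see that $(a,d,b)$ is a triangle, we need only check that $b$ is cgp. Since
  $d$ is wgp, we have $d\ind^0a$ and $d\ind^0b$, so $\dim(a)=\dim(b)$. Suppose
  $\dim(b/B)<\dim(b)$. Replacing $ad$ by another realisation of its type over
  $b$, we may assume $ad\dind_bB$, so that $d\dind bB$. Then
  $\bdl(b/B)=\bdl(b/dB)=\bdl(a/dB)$. This is zero, because $a$ is cgp and
  $\dim(a/dB)=\dim(b/dB)<\dim(a)$.

  Now let $e$ be a double of $(a,d,b)$. By Lemma~\ref{l:comp} and
  Remark~\ref{r:double}, $e$ is broad and wgp, and is the middle entry of a
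  triangle $(a,e,a')$. Applying Proposition~\ref{p:dim} to both triangles gives
  $\dim(e)=\dim(a)=\dim(d)$. So $(a,d,b)$ is abelian, by
  Proposition~\ref{p:recog}.
\end{proof}

\end{document}
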